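# A short proof that the Whitney and Lovász–Yemini properties are equivalent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garamvölgyi proved that an unbounded graph matroid family has the Whitney property if and only if it has the Lovász–Yemini property. We give a short proof that uses only elementary properties of matroid rank. The key observation is that, for a highly connected graph and any other graph with the same matroid, a vertex star of the second cannot lie properly inside a vertex star of the first. A single greedy deletion argument then matches the stars of the two graphs.

## 1. Introduction

Graphs are finite and simple. A graph is *$k$-connected* if it has more than $k$ vertices and stays connected whenever fewer than $k$ vertices are deleted. The *star* $\partial_G(v)$ is the set of edges of $G$ at $v$.

A *graph matroid family* $\mathcal M$ assigns to each graph $G$ a matroid $\mathcal M(G)$ on $E(G)$, so that graph isomorphisms induce matroid isomorphisms and subgraphs give restrictions. Thus every graph, or finite set of edges, $X$ has a rank $r(X)$. The family is *unbounded* if the sequence $r(K_n)$ is unbounded.

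A graph $G$ is *rigid* if $r(G)=r(K_{|V(G)|})$. It is *reconstructible* if, for every graph $H$ without isolated vertices, every isomorphism $\mathcal M(G)\to\mathcal M(H)$ is induced by a graph isomorphism $G\to H$. The family has

- the *Lovász–Yemini property* if, for some constant $c\ge1$, every $c$-connected graph is rigid;
- the *Whitney property* if, for some constant $c\ge1$, every $c$-connected graph is reconstructible.

**Theorem** (Garamvölgyi [1, Theorem 1.1]). *An unbounded graph matroid family has the Whitney property if and only if it has the Lovász–Yemini property.*

### Previous work

Whitney [8] proved that 3-connected graphs are reconstructible from their graphic matroids. Analogues were found for bicircular matroids by Wagner [7], for the plane rigidity matroid by Jordán and Kaszanitzky [3], and for count matroids and the $C^1_2$-cofactor matroid by Garamvölgyi, Jordán and Király [2]. Combined with Villányi's theorem [6] that $d(d+1)$-connected graphs are rigid in $\mathbb R^d$, the Theorem gives the Whitney property for generic rigidity matroids in every dimension.

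The only proof of the Theorem that I know is the one in [1]. It has three stages.

1. High connectivity of $G$ implies high vertical connectivity of $\mathcal M(G)$ [1, Propositions 3.7 and 3.8].
2. High vertical connectivity of $\mathcal M(H)$ implies high connectivity of $H$ [1, Proposition 3.6]. This uses a gluing lemma and a minimum-degree lemma. The latter is proved with the help of results on abstract rigidity matroids.
3. Both implications are applied to $G$ and to every $G-v$, and the stars are recovered by counting vertices.

### What is new

The contribution here is a simpler proof. Its new ingredient is Step 1 of Section 3, which says that stars of the two graphs cannot be properly nested. This lets us delete vertices of $G$ greedily without ever exhausting either side of a cut in $H$.

As a result, we never have to establish that $H$ is highly connected or rigid, or estimate its order or its degrees. Vertical connectivity, the case analysis for degenerate separations, the minimum-degree lemma and abstract rigidity matroids all disappear. The rank computation of stage 2 is replaced by the short Lemma 2.

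The connectivity constant we obtain is never larger than the one given by the argument of [1]. For graphic matroids it is Whitney's sharp value 3. Section 4 gives the exact comparison.

Several ideas are borrowed, and all are proved again below. Lemma 1 is [1, Lemmas 2.1 and 2.2], and its part (b) goes back to Kalai [4]. The easy implication condenses [1, Lemmas 3.1 and 3.2]. Measuring a vertex cut by matroid rank is the approach of [1, 2, 3]. The comparison of $d+1$ with $d$ at a vertex meeting both sides of a separation comes from [1, Proposition 3.7].

## 2. Two facts about rank

Fix an unbounded family $\mathcal M$. If it has no circuits, it has neither property: $K_n$ minus an edge is not rigid, and $K_n$ has the same matroid as a matching with $\binom n2$ edges. So assume that circuits exist, and regard them as graphs without isolated vertices.

Let $d+1$ be the least degree of a vertex in any circuit. Among the circuits having a vertex of degree $d+1$, let $C$ have the fewest vertices, say $t+1$. Then $t\ge d+1$. In [1], $d$ and $t$ are called the *dimensionality* and the *threshold*.

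**Lemma 1.**

(a) *Deleting a vertex of degree $j$ from any graph lowers its rank by at least $\min(d,j)$.*

(b) *There is an integer $a$ such that $r(K_n)=dn+a$ for all $n\ge t$. In particular, $d\ge1$.*

*Proof.* (a) Take a basis of the graph with the vertex deleted, and add $\min(d,j)$ of the edges at that vertex. The result is independent, since a circuit in it would contain that vertex with degree at most $d$.

(b) Let $n\ge t$, and join a new vertex $u$ to $d$ vertices of $K_n$. By (a), the rank rises by exactly $d$. Any further edge from $u$ to $K_n$ completes a copy of $C$ in which $u$ has degree $d+1$, so it does not raise the rank. Hence $r(K_{n+1})=r(K_n)+d$. Since $\mathcal M$ is unbounded, $d\ge1$. ∎

**Lemma 2.** *Let $q\ge d$. If two graphs $R$ and $B$ have at most $q$ common vertices, then*
$$0\le r(R)+r(B)-r(R\cup B)\le dq+a .$$

*Proof.* The lower bound is subadditivity of rank. The middle expression does not decrease when an edge is added to $R$, because an edge that raises $r(R\cup B)$ also raises $r(R)$. The same holds for $B$. (This is the usual monotonicity of local connectivity; see [5].)

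So, using new vertices if necessary, we may assume that $R$ and $B$ are complete, that they share exactly $q$ vertices, and that $B$ has $n\ge t$ vertices. Then $r(B)=dn+a$. Adding the other $n-q$ vertices of $B$ to $R$ one at a time gives $r(R\cup B)\ge r(R)+d(n-q)$ by Lemma 1(a). The upper bound follows. ∎

## 3. Proof of the Theorem

### Whitney implies Lovász–Yemini

Suppose that $G$ is $c$-connected but not rigid. Then some new edge $e$ between vertices of $G$ raises the rank. By Lemma 1(a), so does an edge $f$ between two new vertices. Thus $\mathcal M(G+e)$ and $\mathcal M(G+f)$ both arise from $\mathcal M(G)$ by adding a coloop, and so they are isomorphic.

The graphs $G+e$ and $G+f$ have different numbers of vertices, so the $c$-connected graph $G+e$ is not reconstructible. Hence the Whitney property implies the Lovász–Yemini property with the same constant.

### Lovász–Yemini implies Whitney

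Suppose that every $c$-connected graph is rigid. Put
$$p=\max(c,\,t-1),\qquad q=\max(c-1,\,d),\qquad L=dq+a .$$
By Lemma 2, $L\ge0$. We prove that **every $(p+L+2)$-connected graph is reconstructible.**

A $p$-connected graph on $n$ vertices is rigid and has $n\ge t$, so its rank is $dn+a$. Hence, if $F$ is $(p+1)$-connected and $u\in V(F)$, then
$$r(F)-r(F-u)=d. \tag{1}$$
Moreover, $u$ has degree at least $p+1\ge d+1$. So if $\partial_F(u)$ is split into two nonempty parts, of sizes $i$ and $j$, then
$$\min(d,i)+\min(d,j)\ge d+1. \tag{2}$$

Let $G$ be $(p+L+2)$-connected, let $H$ have no isolated vertices, and let an isomorphism $\mathcal M(G)\to\mathcal M(H)$ be given. Use it to identify $E(G)$ with $E(H)$. Each set of edges then has the same rank in both graphs, so we may apply Lemmas 1 and 2 in either one.

Say that a vertex $w$ of $H$ is *present* in a subgraph $F$ of $G$ if $\partial_H(w)\cap E(F)\neq\varnothing$.

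**Step 1.** *Let $F\subseteq G$ be $(p+1)$-connected and let $u\in V(F)$. If $w\in V(H)$ is present in $F$ but not in $F-u$, then $\partial_H(w)\cap E(F)=\partial_F(u)$.*

By hypothesis, $W=\partial_H(w)\cap E(F)$ is a nonempty subset of $\partial_F(u)$. Suppose that it is a proper subset. Remove $\partial_F(u)$ from $E(F)$ in two rounds: first the $i\ge1$ edges of $W$, and then the remaining $j\ge1$ edges.

Viewed in $H$, the first round deletes the vertex $w$. Viewed in $G$, the second round deletes the vertex $u$. By Lemma 1(a) and (2), the rank falls by at least $d+1$ in total. This contradicts (1).

**Step 2.** *For every $v\in V(G)$, some vertex of $H$ is not present in $G-v$.*

Suppose not. Then the spanning subgraph $H_0$ of $H$ with edge set $E(G-v)$ has no isolated vertices. By (1), $r(H_0)<r(H)$, so $H_0$ is not rigid. It is therefore neither complete nor $c$-connected, and so some set $S$ of at most $c-1$ vertices disconnects it.

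Choose vertices $x$ and $y$ in different components of $H_0-S$. Colour an edge of $H_0$ *red* if it has an end in the component of $x$, and *blue* otherwise. Then every edge of $H_0$ at $x$ is red, every edge of $H_0$ at $y$ is blue, and every vertex of $H_0$ meeting both colours lies in $S$.

This is also a colouring of the edges of $G-v$. For a subgraph $F$ of $G-v$, put
$$\lambda(F)=r(\text{red edges of }F)+r(\text{blue edges of }F)-r(F).$$
By subadditivity, $\lambda(F)\ge0$. Lemma 2, applied in $H$, gives
$$\lambda(G-v)\le L .$$

Now let $F$ be any $(p+1)$-connected subgraph of $G-v$ in which $x$ and $y$ are present. It is connected and has edges of both colours. So some vertex $u$ of $F$ meets $i\ge1$ red edges and $j\ge1$ blue edges of $F$. Deleting $u$ has the following two properties.

- *We have $\lambda(F-u)\le\lambda(F)-1$.* By Lemma 1(a), applied in $G$, and by (2), the red and blue ranks fall by at least $d+1$ in total. By (1), $r(F)$ falls by only $d$.
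- *Both $x$ and $y$ are present in $F-u$.* Otherwise, by Step 1, $\partial_F(u)$ would be contained in $\partial_H(x)$ or in $\partial_H(y)$, and so would have only one colour.

Start with $F=G-v$, which is $(p+L+1)$-connected and in which $x$ and $y$ are present. After at most $L$ deletions the graph is still $(p+1)$-connected, so we can make $L+1$ such deletions in succession. The resulting graph has $\lambda\le-1$, a contradiction.

**Step 3.** *The identification of edges is induced by a graph isomorphism.*

Every vertex of $H$ is present in $G$. By Step 2, and by Step 1 with $F=G$, for each $v\in V(G)$ there is a vertex $\varphi(v)\in V(H)$ with
$$\partial_H(\varphi(v))=\partial_G(v).$$
Distinct vertices of $G$ have distinct stars, since $G$ is simple and has minimum degree at least 2. So $\varphi$ is injective. Each edge $uv$ of $G$ is incident in $H$ with both $\varphi(u)$ and $\varphi(v)$, so it is the edge $\varphi(u)\varphi(v)$.

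Every edge of $H$ arises in this way, and $H$ has no isolated vertices, so $\varphi$ is surjective. Thus $\varphi$ is a graph isomorphism inducing the given matroid isomorphism. ∎

## 4. The constant

The proof turns a Lovász–Yemini constant $c$ into the Whitney constant
$$c'=\max(c,\,t-1)+d\max(c-1,\,d)+a+2 .$$
For comparison, [1, Theorem 3.3] states the constant $s+r(K_{s-1})+2$, where $s=\max(c,t)$.

**If $c>t$,** then $c'=c+r(K_{c-1})+2$, which is exactly the constant of [1]. This case covers generic rigidity in every dimension $d\ge2$, where $t=d+1$ and one can take $c=d(d+1)$ by [6].

**If $c\le t$,** then $c'\le t+r(K_t)+2-d$. In this range the value stated in [1] would require Proposition 3.6 of that paper with $k=t-1$, whereas the proposition assumes $k\ge t$. Run with $k=t$, the argument of [1] gives $t+r(K_t)+2$, and our constant is smaller by at least $d$. Our constant is also at most the stated value $t+r(K_{t-1})+2$ whenever $r(K_t)-r(K_{t-1})=d$. I do not claim that value in the remaining cases. This point concerns only the size of the constant and does not affect the Theorem.

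For graphic matroids, $c=d=1$, $t=2$ and $a=-1$. Then $c'=3$, so the proof specialises to Whitney's theorem with its sharp constant. The formula of [1] gives 4.
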